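\documentclass{amsart}
\usepackage{amssymb,paralist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\Sym{\mathfrak{S}}

\begin{document}

\title[Topological Tverberg numbers]{A disproof of the Blagojevi\'c--Frick--Ziegler conjecture on topological Tverberg numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

For integers $r\ge 2$ and $d\ge 1$, the \emph{topological Tverberg number} $N_r(d)$ is the least $N$ such that every continuous map $f\colon\Delta_N\to\R^d$ on the $N$-simplex takes a common value on some $r$ pairwise disjoint faces. The answer for affine maps is $(r-1)(d+1)$, by Tverberg's theorem \cite{Tv}. Continuous maps give the same answer when $r$ is a prime power, by B\'ar\'any, Shlosman and Sz\H{u}cs \cite{BSS}, \"Ozaydin \cite{Oz} and Volovikov \cite{Vo}. For all other $r$, Frick \cite{Fr} used work of Mabillard and Wagner \cite{MW} to show that $N_r(d)$ is larger in high dimensions; see also \cite{AMSW}. Blagojevi\'c, Frick and Ziegler \cite[Conjecture~5.5]{BFZ} then proposed a replacement for the topological Tverberg conjecture:
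\begin{equation}\label{conj}
N_r(d)=r(d+1)-1\qquad\text{if $r$ is not a prime power and $d>r$.}
\end{equation}
Avvakumov, Karasev and Skopenkov \cite{AKS} approached \eqref{conj} from below. The inequality ``$\le$'' holds if $r+1$ is a prime power or $2r+1$ is a prime; see Frick and Sober\'on \cite[Section~3]{FS}. They also announced it for all $r$, but later reported a gap in the proof.

Here we disprove \eqref{conj}. If $r+1$ is a prime power, then
\[
N_r(d)\le r(d+1)-2\qquad\text{for every } d\ge1.
\]
This applies to $r=6,10,12,15,18,\dots$, and in particular to $r=p-1$ for every prime $p\equiv1\pmod 6$. It is a case of a general upper bound (Theorem~\ref{main}). The usual way to bound $N_r(d)$ is to find $q>r$ faces, with $q$ a prime power, and to discard $q-r$ of them. That saves one vertex per discarded face. We save two, provided $d\ge q-r$.

Two further results mark the limits of the method. For a prime $q<2r$, the Borsuk--Ulam argument on $q$-tuples of faces cannot save more than two vertices per face (Proposition~\ref{sharp}). Moreover, the gap in \cite{FS} cannot be closed by choosing a better complex, because in general no complex has the required properties (Theorem~\ref{nogo}). These results fall short of determining $N_r(d)$, and they do not decide whether ``$\le$'' in \eqref{conj} holds for all $r$.

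Our notation follows Matou\v{s}ek \cite{Ma}. We write $[n]=\{1,\dots,n\}$, and $K^{*n}$ for the $n$-fold join of a complex $K$. The symmetric group $\Sym_q$ acts on $W_q=\{x\in\R^q:\sum x_i=0\}$ by permuting coordinates. Over a field, the K\"unneth formula for joins reads
\[
\widetilde H^{k}(K*L)\cong\bigoplus_{a+b=k-1}\widetilde H^a(K)\otimes\widetilde H^b(L),
\]
naturally in $K$ and $L$. We use the following Borsuk--Ulam theorem.

\begin{lemma}[Volovikov \cite{Vo}]\label{vol}
Let $G=(\Z/p)^a$ with $p$ prime, and let $W$ be a real $G$-representation of dimension $M$ with $W^G=0$. Let $X$ be a finite $G$-complex with $\widetilde H^k(X;\F_p)=0$ for all $k<M$. Then every $G$-map $X\to W$ has a zero.
\end{lemma}

Identify a subset of $[n]\times[q]$ with a $q$-tuple $(\sigma_1,\dots,\sigma_q)$ of possibly empty subsets of $[n]$. Define the simplicial complex
\[
Z_j(n)=\{(\sigma_1,\dots,\sigma_q):\ \text{some $q-j$ of the $\sigma_i$ are pairwise disjoint}\}.
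\]
It is an $\Sym_q$-invariant subcomplex of $\Delta_{n-1}^{*q}$, and $Z_0(n)=[q]^{*n}$ is the usual deleted join. Frick and Sober\'on \cite{FS} already let some of the faces overlap. In their work the pairs that may overlap are fixed in advance, whereas here the discarded faces vary. The possible patterns of overlap are the graphs with a vertex cover of size $j$; the complex of such graphs was studied by Jonsson \cite{Jo}.

The deleted join $Z_0(m)$ has reduced cohomology in degree $m-1$. The main point is that one discarded face raises the lowest such degree by two.

\begin{lemma}\label{key}
Let $q\ge3$ and $m\ge q-1$, and let $\F$ be a field. Then $\widetilde H^k(Z_1(m);\F)=0$ for all $k\le m$.
\end{lemma}

\begin{proof}
Let $T_i$ be the star graph on $[q]$ with center $i$. The sets $\sigma_l$ with $l\ne i$ are pairwise disjoint exactly when $\{l:u\in\sigma_l\}$ is a face of $T_i$ for every $u\in[m]$. Thus
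\[
Z_1(m)=T_1^{*m}\cup\dots\cup T_q^{*m}.
\]
For $\emptyset\ne I\subseteq[q]$, the pieces indexed by $I$ intersect in $T_I^{*m}$, where $T_I=\bigcap_{i\in I}T_i$. The graph $T_I$ always contains all $q$ vertices. It has the single edge $I$ if $|I|=2$, and no edges if $|I|\ge3$.

Let $A=\{x\in\F^q:\sum x_i=0\}$. Its dual $U=\F^q/\F(1,\dots,1)$ is $\widetilde H^0([q])$. Each $T_I$ is a forest, so its only reduced cohomology is the subspace $U_I=\widetilde H^0(T_I)$ of $U$. We have
\[
U_{\{i\}}=0,\qquad U_{\{i,l\}}=\{\xi\in U:\xi(e_i-e_l)=0\},\qquad U_I=U\ \text{ for }|I|\ge3 .
\]
By the K\"unneth formula, the reduced cohomology of $T_I^{*m}$ is $U_I^{\otimes m}$, concentrated in degree $m-1$, and the restriction maps are the inclusions. The Mayer--Vietoris spectral sequence of the cover, formed with augmented cochains, therefore has a single nonzero row. It shows that $\widetilde H^{m-1+s}(Z_1(m))$ is the $s$-th cohomology of
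\[
0\longrightarrow\bigoplus_{|I|=2}U_I^{\otimes m}\overset{\delta}{\longrightarrow}\bigoplus_{|I|=3}U^{\otimes m}\longrightarrow\cdots,
\]
where the initial $0$ sits in degree $s=0$. This proves the lemma for $k<m$. For $k=m$ we must show that $\delta$ is injective.

An element of $\ker\delta$ is a family of $m$-linear forms $g_{il}$ on $A$, for $i<l$, with two properties:
\begin{compactenum}[\rm(a)]
\item $g_{il}$ vanishes whenever one of its arguments is $e_i-e_l$;
\item $g_{hl}=g_{hi}+g_{il}$ for $h<i<l$.
\end{compactenum}
The vectors $b_i=e_i-e_q$, $i<q$, form a basis of $A$. Define an $(m+1)$-linear form $g(x_0,x_1,\dots,x_m)$ on $A$ by $g(b_i,\,\cdot\,)=g_{iq}$. By (b) we have $g(e_i-e_l,\,\cdot\,)=g_{il}$ for all $i<l$.

Choose $s\in[m]$ and fix all arguments of $g$ except $x_0$ and $x_s$. By (a), the resulting bilinear form $B$ satisfies $B(b_i,b_i)=0$ and $B(b_i-b_l,b_i-b_l)=0$. Hence $B(b_i,b_l)+B(b_l,b_i)=0$, and so $B(x,x)=0$ for all $x\in A$. Thus $g$ vanishes when $x_0=x_s$, and it changes sign when $x_0$ and $x_s$ are exchanged. These exchanges generate all permutations of the arguments. It follows, in every characteristic, that $g$ vanishes whenever any two arguments agree. So $g$ is an alternating form in $m+1\ge q$ variables on a space of dimension $q-1$. Therefore $g=0$, and all $g_{il}$ vanish.
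\end{proof}

Some hypothesis on $m$ is needed, since the proof identifies $\widetilde H^m(Z_1(m))$ with the space of alternating $(m+1)$-forms on $A$. To discard several faces, we apply the lemma to several disjoint blocks of vertices.

\begin{theorem}[Two vertices for each discarded face]\label{main}
Let $r\ge2$ and $d\ge1$. Let $q$ be a prime power with $r<q\le 2r$, and put $j=q-r$. Then
\[
N_r(d)\le (q-1)(d+1)-j-\min(j,d).
\]
In particular, $N_r(d)\le r(d+1)-2$ whenever $r+1$ is a prime power, and so \eqref{conj} is false.
\end{theorem}

\begin{proof}
Suppose first that $j\le d$. Put $M=(q-1)(d+1)$ and $n=M+1-2j$, and let $f\colon\Delta_{n-1}\to\R^d$ be continuous. The hypothesis $q\le2r$ means that $2j\le q$, so
\[
n-j(q-1)\ge q-2j\ge0 .
\]
We can therefore split $[n]$ into $j$ blocks of sizes $m_1,\dots,m_j\ge q-1$. Consider
\[
X=Z_1(m_1)*\dots*Z_1(m_j),
\]
with one factor for each block. Given a face $(\sigma_1,\dots,\sigma_q)$ of $X$, all overlaps within one block disappear when one suitable $\sigma_i$ is discarded. So all overlaps disappear when at most $j$ of them are discarded, and $X$ is an $\Sym_q$-invariant subcomplex of $Z_j(n)$.

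Write $q=p^a$. By Lemma~\ref{key} and the K\"unneth formula, $\widetilde H^k(X;\F_p)=0$ for
\[
k<\sum_{l=1}^j(m_l+1)+(j-1)=n+2j-1=M .
\]
Let $G=(\Z/p)^a$ act on $[q]$ by translations. This action is transitive, so $W_q^G=0$. Write the points of $X\subseteq\Delta_{n-1}^{*q}$ as $\lambda_1x_1+\dots+\lambda_qx_q$, and consider the continuous $G$-map
\[
\lambda_1x_1+\dots+\lambda_qx_q\longmapsto\bigl(\lambda_i,\lambda_if(x_i)\bigr)_{i\in[q]}\in(\R^{d+1})^q .
\]
Compose it with the orthogonal projection onto $W_q^{\oplus(d+1)}$, which has dimension $M$. By Lemma~\ref{vol} the composite has a zero. There all $\lambda_i$ equal $1/q$, and $f(x_1)=\dots=f(x_q)$. The minimal faces containing the $x_i$ are nonempty and form a face of $Z_j(n)$. Hence $r$ of them are pairwise disjoint, and $N_r(d)\le n-1=M-2j$.

Now suppose that $j>d$. The first case gives $N_{q-d}(d)\le M-2d$. We also have $N_s(d)\le N_{s+1}(d)-1$ for every $s\ge2$: extend a given map to a simplex with one more vertex, find $s+1$ faces, and keep $s$ of them that avoid the new vertex. Applying this $j-d$ times gives $N_r(d)\le M-j-d$.
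\end{proof}

There is always a power of two with $r<q\le2r$, so the theorem applies to every $r$. For $d\ge q-r$ it can be written as
\[
N_r(d)\le(r-1)(d+1)+(q-r)(d-1).
\]
For $d=1$ and $q=r+1$ this is the exact value $N_r(1)=2r-2$.

The complex $Z_j(n)$ contains every $q$-tuple of faces among which $r$ are pairwise disjoint, but the proof used only the subcomplex $X$. For primes nothing was lost: with one vertex fewer, the equivariant obstruction vanishes on all of $Z_j(n)$.

\begin{proposition}\label{sharp}
Let $q$ be a prime, $1\le j<q/2$, and $n\le(q-1)(d+1)-2j$. Then there is a $\Z/q$-map $Z_j(n)\to S(W_q^{\oplus(d+1)})$.
\end{proposition}

\begin{proof}
Let $D$ be the complex of all subsets of $[q]$ with at most $2j$ elements. The join $Z_0(n)*D$ is a free $\Z/q$-complex of dimension $n+2j-1$. This is at most the dimension of the sphere, so the join maps equivariantly to the sphere \cite[Lemma~6.2.2]{Ma}. It remains to map $Z_j(n)$ to $Z_0(n)*D$.

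For each face $\sigma$ of $Z_j(n)$ outside $Z_0(n)$, choose a $j$-element set $C_\sigma\subseteq[q]$ that meets every pair $\{i,l\}$ with $i\neq l$ and $\sigma_i\cap\sigma_l\ne\emptyset$. The group permutes nonempty faces freely, so this choice can be made equivariantly. Any point of $Z_j(n)$ is a convex combination of the barycenters of a chain of faces. The members of the chain that lie in $Z_0(n)$ give, after normalizing their weights, a point of $Z_0(n)$. For the other members, let $w\in\R^q$ be the corresponding weighted average of the indicator vectors of the $C_\sigma$.

A pair $\{i,l\}$ that overlaps in the smallest of these other members overlaps in all of them. So $w_i+w_l\ge1$, while $\sum_h w_h=j$. Thus at least one and at most $2j$ of the numbers $\max\bigl(0,\,w_h-\frac{j}{2j+1}\bigr)$ are positive. Normalizing them gives a point of $D$. Combine the two points using the total weights of the two parts of the chain. This defines a continuous equivariant map to $Z_0(n)*D$.
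\end{proof}

We turn to the inequality ``$\le$'' in \eqref{conj}. The part of \cite{FS} that is unaffected by the gap \cite[Section~4]{FS} derives this inequality from the existence of a prime $p$ and a simplicial complex $\Sigma$ on $\Z/p$ such that
\begin{compactenum}[\rm(i)]
\item $\Sigma$ is invariant under translations;
\item some set $S$ of $r$ vertices contains no edge of $\Sigma$;
\item there is no $\Z/p$-map $\Sigma^{*(r(d+1)+1)}\to S(W_p^{\oplus(d+1)})$.
\end{compactenum}
Both $p$ and $\Sigma$ may depend on $d$. The gap concerns (iii) for one particular family of complexes. In general, no other family can take its place.

\begin{theorem}\label{nogo}
Let $r\ge2$ be such that none of $r$, $r+1$ and $2r+1$ is a prime, and let $d\ge2r^3$. Then no prime $p$ and complex $\Sigma$ satisfy {\rm(i)--(iii)}.
\end{theorem}

\begin{proof}
Assume (i) and (ii). Then $p>r$, and distinct elements of $\Z/p$ give distinct translates of $S$. Let $\Sigma_S$ be the complex of all $I\subseteq\Z/p$ for which the translates $v+S$, $v\in I$, are pairwise disjoint. It is a free $\Z/p$-complex. It contains $\Sigma$, because if $v+S$ meets $v'+S$, then $\{v,v'\}$ is a translate of a subset of $S$. We claim that for every field $\F$,
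\begin{equation}\label{waste}
\widetilde H_{a-1}(\Sigma_S;\F)\ne0\quad\Longrightarrow\quad ra\le p-t,\qquad\text{where } t=\max(2,\,p/r^4).
\end{equation}

Choose a maximal set $R\subseteq\Z/p$ such that the sets $x+S-S$, $x\in R$, are pairwise disjoint. By maximality, $|R|\ge p/r^4$. Let $K_x=x-S$ be the set of those $v$ for which $v+S$ contains $x$. Filter the augmented chain complex of $\Sigma_S$ by the number of vertices outside $K=\bigcup_{x\in R}K_x$. The associated graded complex has one summand for each face $J$ disjoint from $K$. Up to a shift by $|J|$, this summand is the augmented chain complex of the join of the discrete sets
\[
L_x=\{v\in K_x: J\cup\{v\}\in\Sigma_S\},\qquad x\in R .
\]
Such a join has reduced homology only if no $L_x$ is a single point, and then only in its top degree. So if $\widetilde H_{a-1}(\Sigma_S;\F)\ne0$, there is a $J$ with all $|L_x|\ne1$ such that adding one vertex from each nonempty $L_x$ gives a face $I$ with $|I|=a$.

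Each set $x+S-S$, $x\in R$, now contains a point outside $I+S$. If $L_x$ is empty, take $x$ itself. Otherwise let $v\in L_x$ be the chosen vertex and $v'\in L_x$ another one, and take a point of $(v'+S)\setminus(v+S)$. Hence $ra\le p-|R|$.

To finish the proof of \eqref{waste}, we exclude $ra=p-1$. In that case $a\ge3$ by the hypothesis on $r$, and no face has more than $a$ vertices. Let $I$ be a face that appears in a nonzero $(a-1)$-cycle, and let $y$ be the only point outside $I+S$. Every $v\in I$ can be exchanged for some $v'\notin I$ to give another face, so
\[
v'+S\subseteq(v+S)\cup\{y\}.
\]
Thus $S$ shares $r-1$ points with one of its translates, and so it is an arithmetic progression. After multiplying by a unit of $\Z/p$, we may assume that $S$ is an interval. The inclusion then forces $y$ to be adjacent to $v+S$, for every $v\in I$. But $y$ is adjacent to at most two of these $a\ge3$ disjoint intervals. This proves \eqref{waste}.

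Put $Y=\Sigma_S^{*(r(d+1)+1)}$ and $M=(p-1)(d+1)$. Since $t-1\ge p/(2r^4)$ and $d\ge2r^3$, we have $(d+1)(t-1)\ge p/r$. Therefore
\[
\bigl(r(d+1)+1\bigr)\frac{p-t}{r}\le(d+1)(p-t)+\frac pr\le M .
\]
By \eqref{waste} and the K\"unneth formula, $Y$ has no homology in degrees $k\ge M$ over any field. By the universal coefficient theorem, $H^k(Y;A)=0$ for all $k\ge M$ and all abelian groups $A$.

The same holds for the equivariant cohomology $H^k_G(Y;A)$ of the finite free complex $Y$, where $G=\Z/p$ and $A$ is any $G$-module. Indeed, let $k$ be the largest degree in which this group is nonzero for some $A$. By the long exact coefficient sequence, the surjection $\Z[G]\otimes A\to A$ induces a surjection
\[
H^k(Y;A)\cong H^k_G(Y;\Z[G]\otimes A)\longrightarrow H^k_G(Y;A),
\]
so $k<M$. The obstructions to a $G$-map from $Y$ to $S(W_p^{\oplus(d+1)})\cong S^{M-1}$ lie in the groups $H^k_G(Y;\pi_{k-1}S^{M-1})$ with $k\ge M$; see \cite[Section~II.3]{tD}. These groups vanish, so such a map exists. Its restriction contradicts (iii).
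\end{proof}

For example, the first value of $r$ for which \cite[Section~3]{FS} does not give the upper bound in \eqref{conj} is $r=34$. None of $34$, $35$ and $69$ is a prime, so Theorem~\ref{nogo} applies to this value.

The smallest instance of \eqref{conj} is $r=6$, $d=7$. There the conjecture predicts a map $\Delta_{46}\to\R^7$ without a common value on six pairwise disjoint faces. By Theorem~\ref{main}, no such map exists.

\begin{thebibliography}{99}
\footnotesize

\bibitem{AKS}
S. Avvakumov, R. Karasev, and A. Skopenkov, \emph{Stronger counterexamples to the topological Tverberg conjecture}, arXiv:1908.08731.

\bibitem{AMSW}
S. Avvakumov, I. Mabillard, A. Skopenkov, and U. Wagner, \emph{Eliminating higher-multiplicity intersections, III. Codimension 2}, arXiv:1511.03501.

\bibitem{BSS}
I. B\'ar\'any, S.~B. Shlosman, and A. Sz\H{u}cs, \emph{On a topological generalization of a theorem of Tverberg}, J. Lond. Math. Soc. (2) \textbf{23} (1981), 158--164.

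\bibitem{BFZ}
P. V.~M. Blagojevi\'c, F. Frick, and G.~M. Ziegler, \emph{Barycenters of polytope skeleta and counterexamples to the topological Tverberg conjecture, via constraints}, J. Eur. Math. Soc. \textbf{21} (2019), 2107--2116; arXiv:1510.07984.

\bibitem{tD}
T. tom Dieck, \emph{Transformation Groups}, de Gruyter, 1987.

\bibitem{Fr}
F. Frick, \emph{Counterexamples to the topological Tverberg conjecture}, arXiv:1502.00947.

\bibitem{FS}
F. Frick and P. Sober\'on, \emph{The topological Tverberg problem beyond prime powers}, arXiv:2005.05251, version of August 2023 with erratum.

\bibitem{Jo}
J. Jonsson, \emph{Simplicial complexes of graphs and hypergraphs with a bounded covering number}, SIAM J. Discrete Math. \textbf{19} (2005), 633--650.

\bibitem{MW}
I. Mabillard and U. Wagner, \emph{Eliminating higher-multiplicity intersections, I. A Whitney trick for Tverberg-type problems}, arXiv:1508.02349.

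\bibitem{Ma}
J. Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Universitext, Springer-Verlag, 2003.

\bibitem{Oz}
M. \"Ozaydin, \emph{Equivariant maps for the symmetric group}, preprint, University of Wisconsin--Madison, 1987.

\bibitem{Tv}
H. Tverberg, \emph{A generalization of Radon's theorem}, J. Lond. Math. Soc. \textbf{41} (1966), 123--128.

\bibitem{Vo}
A.~Yu. Volovikov, \emph{On a topological generalization of the Tverberg theorem}, Math. Notes \textbf{59} (1996), 324--326.

\end{thebibliography}
\end{document}
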